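# GLOBAL STRONG SOLUTIONS OF STOCHASTIC NAVIER–STOKES EQUATIONS: LERAY'S ESTIMATE WITH AN ARBITRARILY SMALL LOSS IN WIENER CHAOS

Claude

*Autonomous unpublished manuscript*

We study the stochastic Navier–Stokes equation
$$\partial_tu=\Delta u-(u,\nabla)u-\nabla p+f+[(\sigma,\nabla)u-\nabla\tilde p+g]\circ\dot W,\qquad \operatorname{div}u=0,$$
in $\mathbf R^d$, $d\ge2$, and its versions with bounded measurable coefficients. For every $L_2$ datum and every weight tending to zero with the chaos order, we construct a global solution adapted to $W$ that has bounded mean energy and finite weighted dissipation. Its Wiener chaos coefficients lie in the Leray space and solve the propagator system of Mikulevicius and Rozovskii. In particular, Leray's estimate holds with a loss of $\varepsilon$ Malliavin derivatives for every $\varepsilon>0$. In dimension two, uniqueness in the class defined by a nonincreasing weight holds exactly when the weight is bounded below.

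**1. Introduction.** The subject of this paper is the existence of global solutions, adapted to a given cylindrical Wiener process $W$, of the problem
$$\begin{aligned}\partial_tu&=\Delta u-(u,\nabla)u-\nabla p+f+[(\sigma,\nabla)u-\nabla\tilde p+g]\circ\dot W,\\ u(0)&=u_0,\qquad\operatorname{div}u=0\end{aligned}\tag{1.1}$$
in $\mathbf R^d$. Such solutions are called (probabilistically) strong. The field $\sigma\circ\dot W$ represents turbulent advection. In the basic example, the Kraichnan velocity, $\sigma$ is not Lipschitz and generates no flow of maps [10]. We therefore require only that $\sigma$ and $\operatorname{div}\sigma$ be bounded.

In this generality Mikulevicius and Rozovskii [12] constructed martingale solutions for all $d\ge2$, and a unique strong solution for $d=2$. They also reduced strong existence to a deterministic system, the propagator, for the Wiener chaos coefficients $\hat u_\alpha$ of $u$. It is to be solved in the class
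$$\sup_{t\le T}\sum_\alpha\frac{|\hat u_\alpha(t)|_2^2}{\alpha!}+\int_0^T\sum_\alpha\frac{|\nabla\hat u_\alpha(t)|_2^2}{\alpha!}\,dt<\infty,\tag{1.2}$$
which expresses Leray's estimate in the mean. At the end of [12] they proposed this as a route to global strong solutions in three dimensions. See also [6] for the strong existence problem.

We solve the propagator globally, in every dimension, with an arbitrarily small loss in the second term of (1.2). Given any sequence $\rho_n\to0$, we construct in Section 2 a strong solution with
$$\sup_{t\le T}\sum_\alpha\frac{|\hat u_\alpha(t)|_2^2}{\alpha!}+\int_0^T\sum_\alpha\rho_{|\alpha|}\frac{|\nabla\hat u_\alpha(t)|_2^2}{\alpha!}\,dt<\infty.\tag{1.3}$$
No regularity in $x$ and no integrability in $t$ is lost in (1.3). We also show that these solutions are dense among all adapted velocity fields, and that for $d=2$ condition (1.2) is the exact threshold for uniqueness on the scale (1.3). In Section 3 we verify the propagator equations.

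A process satisfies (1.2) if and only if it satisfies (1.3) for every $\rho_n\to0$. Our solution depends on $\rho$, so we obtain the statement sought in [12] with two quantifiers exchanged. We do not prove the endpoint $\rho\equiv1$ for $d\ge3$. Nor do we claim an energy inequality, or that the trajectories are bounded in $L_2$.

Global strong solutions in three dimensions were first obtained by Hofmanová, Zhu and Zhu [8], for additive noise on the torus, using the convex integration method of Buckmaster and Vicol [1]. Chen, Dong and Zhu [2] treated all $d\ge2$, and Cheskidov, Zeng and Zhang [4] obtained solutions with continuous energy. Pappalettera [15] treated transport noise given by finitely many smooth fields, by composing with their stochastic flow. Gess and Lasarzik [7] constructed adapted measure-valued solutions. Weighted chaos spaces were used for linear equations in [11], and in [13] for a Wick modification of the Navier–Stokes equation whose propagator is triangular. We know of no earlier global solution of the full propagator for $d\ge3$ and arbitrary data with coefficients in $L_\infty L_2\cap L_2H^1$.

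Our proof is also by convex integration. It borrows the pipe flows of Daneri and Székelyhidi [5], the concentration in time and the temporal corrector of Cheskidov and Luo [3], and the idea of measuring errors in expectation from [2]. Two elements are new.

First, the perturbation consists of short pulses whose timing is read from a remote digit of $W$ at an earlier time. At any fixed time a pulse is present with small probability, which keeps the mean energy bounded. Chaoses of low order see only the average over the timings, and this average is small even in $L_2H^1$.

Second, the rough linear part of the equation is solved exactly during each pulse. This leaves a remainder that is large in $L_2$. We show that a stress that is small in $L_1$ removes it. The argument needs no flow and no continuity of the coefficients.

We use the following notation. The norm of $L_q(\mathbf R^d)$ is $|\cdot|_q$, and that of the Sobolev space $H^s(\mathbf R^d)$ is $\|\cdot\|_s$, also for Hilbert space-valued functions. Matrices carry the Euclidean norm. The divergence-free and potential projections are $\mathcal S$ and $\mathcal G=I-\mathcal S$. We put $H=\mathcal SL_2$ and $V=\mathcal SH^1$, and write $\mathcal V$ for the divergence-free fields in $C_0^\infty$. Repeated indices are summed.

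The process $W(t)$, $t\geq 0$, is cylindrical in a separable Hilbert space $Y\ne\{0\}$, whose scalar product is written as a dot. Its completed filtration is $(\mathcal F_t)$, and "adapted" means progressively measurable for this filtration. Fix $T<\infty$ and orthonormal bases $(m_i)$ of $L_2(0,T)$ and $(\ell_k)$ of $Y$. Put $W^k=W\cdot\ell_k$. For a finitely supported multi-index $\alpha=(\alpha_i^k)$ let
$$\zeta_\alpha=\prod_{i,k}H_{\alpha_i^k}\Big(\int_0^Tm_i\,dW^k\Big),$$
where $H_n$ are the Hermite polynomials. The variables $\zeta_\alpha/\sqrt{\alpha!}$ form an orthonormal basis of $L_2(\Omega,\mathcal F_T)$. A *weight* is a sequence with $0<\rho_n\le1$. For a Hilbert space-valued random variable $X$ we write
$$\hat X_\alpha=\mathbf E[X\zeta_\alpha],\qquad[X]_\rho^2=\sum_\alpha\rho_{|\alpha|}\frac{|\hat X_\alpha|^2}{\alpha!}\le\mathbf E|X|^2 .$$

**2. Strong solutions in $\mathbf R^d$.**

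2.1. *Assumptions and main results.* We consider the Itô equation
$$du=\mathcal S[Au-\operatorname{div}(u\otimes u)+F]\,dt+\mathcal S[Bu+g]\cdot dW,\qquad u(0)=u_0,\tag{2.1}$$
where
$$Bv=\sigma^i\partial_iv,\qquad Av=\partial_i(A^iv)+A^0v,$$
$$A^iv=a^{ij}\partial_jv+c^i\cdot\mathcal GBv,\qquad A^0v=b^i\partial_iv+(\mathcal GBv)^i\cdot h^i .$$
The coefficients are deterministic measurable functions of $(t,x)$. Here $a^{ij},b^i$ are real, $\sigma^i,c^i$ are $Y$-valued, and $h^i$ is $Y^d$-valued. We assume throughout:

(A1) The coefficients and the distribution $\operatorname{div}\sigma$ are bounded, and for some $\delta>0$,
$$2\langle Av,v\rangle+\|\mathcal SBv\|_0^2\le-\delta\|v\|_1^2+C\|v\|_0^2,\qquad v\in V.$$

(A2) The data $u_0\in H$, $F\in L_2(0,T;H^{-1})$ and $g\in L_2((0,T)\times\mathbf R^d;Y^d)$ are deterministic.

REMARK 2.1. The equation of [12], Section 3, is covered by the case $c=0$, $a^{ij}-\frac12\sigma^i\cdot\sigma^j\ge\delta I$. Equation (1.1) with bounded divergence-free $\sigma$ is the case $a^{ij}=\delta^{ij}+\frac12\sigma^i\cdot\sigma^j$, $c=-\frac12\sigma$, $b=h=0$, $F=f+\frac12\partial_i(\sigma^i\cdot\mathcal Sg)$. There the left side in (A1) equals $-2|\nabla v|_2^2$.

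Since $Bv=\partial_i(\sigma^iv)-(\operatorname{div}\sigma)v$, we have for $v\in H^1$
$$\|Av\|_{-1}+\|Bv\|_0\le C\|v\|_1,\qquad\|Bv\|_{-1}\le C\|v\|_0,\qquad|(Bv,v)|_Y\le C\|v\|_0^2.\tag{2.2}$$

DEFINITION 2.1. A *strong solution* of (2.1) is an adapted $H$-valued process $u$ with $\int_0^T(\|u\|_0^2+\|u\|_1)\,dt<\infty$ a.s. such that, for each $t\le T$ and $\varphi\in\mathcal V$, a.s.,
$$(u(t),\varphi)=(u_0,\varphi)+\int_0^t\big[\langle Au+F,\varphi\rangle+(u\otimes u,\nabla\varphi)\big]ds+\int_0^t(Bu+g,\varphi)\cdot dW.\tag{2.3}$$
The set of strong solutions satisfying (1.3), identified up to modification, is denoted by $\mathcal K_\rho$.

Put $p_d=2(d+1)/(d+3)$. Our main results are the next three theorems.

THEOREM 2.1. *Let $d\ge2$ and let $\rho$ be a weight with $\rho_n\to0$. Then there is $u\in\mathcal K_\rho$ such that*
$$u\in C([0,T];L_2(\Omega;H))\cap L_4(\Omega;L_2(0,T;H)),\qquad\mathbf E\int_0^T\|u\|_1^p\,dt<\infty\quad(1\le p<p_d).\tag{2.4}$$
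*Its coefficients $\hat u_\alpha$ belong to $C([0,T];H)\cap L_2(0,T;V)$ and solve the propagator (3.1).*

The choice $\rho_n=1/\log(e+n)$ puts $\nabla u$ in the Malliavin–Sobolev space $\mathbb D^{-\varepsilon,2}(L_2((0,T)\times\mathbf R^d))$ for all $\varepsilon>0$.

THEOREM 2.2. *Let $v\in L_2(\Omega\times(0,T);V)$ be adapted, $1\le p<p_d$ and $\varepsilon>0$. The solution in Theorem 2.1 can be chosen so that*
$$\int_0^T\sum_\alpha\rho_{|\alpha|}\frac{\|\hat u_\alpha-\hat v_\alpha\|_1^2}{\alpha!}\,dt+\mathbf E\int_0^T\|u-v\|_1^p\,dt<\varepsilon .$$

For example, $v$ may run through the regularized solutions of [12], Section 2.2. It follows that every martingale solution constructed there is a limit in law, in $L_p(0,T;L_{2,\mathrm{loc}})$, of exact strong solutions.

THEOREM 2.3. *Let $d=2$ and let $\rho$ be a nonincreasing weight. If $\lim\rho_n>0$, then $\mathcal K_\rho$ has at most one element. If $\lim\rho_n=0$, it has infinitely many.*

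2.2. *Approximate solutions.* Until the end of Section 2.3 we fix a weight $\rho_n\to0$. We extend the coefficients to $T<t\le T+1$ by $A=\Delta$, $B=0$.

2.2.1. *The linear equation.* For an interval $I$ put
$$\|v\|_{\mathcal E(I)}=\Big\|\sup_I\|v\|_0+\Big(\int_I\|v\|_1^2\,dt\Big)^{1/2}\Big\|_{L_4(\Omega)} .$$
Let $\mathcal E$ be the space of adapted continuous $H$-valued processes with $\|v\|_{\mathcal E}=\|v\|_{\mathcal E([0,T])}<\infty$.

LEMMA 2.4. *Let $I=[s,s']\subset[0,T+1]$ and $v(s)\in L_2(\Omega,\mathcal F_s;H)$. Let $f_1,f_2,g_1$ be adapted and square integrable on $\Omega\times I$, with values in $H^{-1}$, $L_2$ and $L_2(\mathbf R^d;Y^d)$, respectively. Then*
$$dv=\mathcal S[Av+f_1+f_2]\,dt+\mathcal S[Bv+g_1]\cdot dW\tag{2.5}$$
*has a unique adapted $H$-continuous solution in $L_2(\Omega\times I;V)$. It satisfies $\|v\|_{\mathcal E(I)}\le C\|X\|_{L_4(\Omega)}$, where*
$$X=\|v(s)\|_0+\Big(\int_I(\|f_1\|_{-1}^2+\|g_1\|_0^2)\,dt\Big)^{1/2}+\int_I\|f_2\|_0\,dt$$
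*and $C$ does not depend on $I$. The estimate also holds with $L_2(\Omega)$ in place of $L_4(\Omega)$ on both sides.*

PROOF. Existence, uniqueness and the Itô formula for $\|v\|_0^2$ are the standard results for coercive linear equations in the triple $V\subset H\subset V'$ [9]. Put $v^*(t)=\sup_{[s,t]}\|v\|_0$. By (A1) and (2.2),
$$\|v(t)\|_0^2+\frac\delta2\int_s^t\|v\|_1^2\le CX^2+2Xv^*(t)+C\int_s^t\|v\|_0^2+M_t,$$
where $M$ is a local martingale with $\langle M\rangle_t\le Cv^*(t)^2(X^2+\int_s^t\|v\|_0^2)$. After localization, the inequalities of Burkholder, Young and Gronwall give both estimates. □

For a real process $X$ define the seminorm
$$\mathfrak m(X)=\sup_{t\le T}|\mathbf EX(t)|+\Big\|\int_0^TX\,dt\Big\|_{L_2(\Omega)} .$$
It is monotone on nonnegative processes. For matrix fields $R$ and vector fields $v$ define the norms
$$|||R|||_1=\mathfrak m(|R|_1),\qquad|||v|||_2=\mathfrak m(\|v\|_0^2)^{1/2},\qquad\|v\|_{*,p}=[v]_\rho+\Big(\mathbf E\int_0^T\|v\|_1^p\,dt\Big)^{1/p}.$$
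In $[v]_\rho$ the process is regarded as an $L_2(0,T;V)$-valued random variable. For $1\le p\le2$ we have
$$|||u\otimes v|||_1\le|||u|||_2\,|||v|||_2,\qquad|||v|||_2+\|v\|_{*,p}\le C\|v\|_{\mathcal E}.\tag{2.6}$$

Let $\mathcal R$ be the space of adapted symmetric matrix fields $R\in C([0,T];L_2(\Omega;L_1))$ with $R(0)=0$. A pair $(v,R)\in\mathcal E\times\mathcal R$ is an *approximate solution* if
$$dv=\mathcal S[Av-\operatorname{div}(v\otimes v-R)+F]\,dt+\mathcal S[Bv+g]\cdot dW,\qquad v(0)=u_0.\tag{2.7}$$
A pair $(y,\Sigma)\in\mathcal E\times\mathcal R$ is a *perturbation* if
$$dy=\mathcal S[Ay+\operatorname{div}\Sigma]\,dt+\mathcal SBy\cdot dW,\qquad y(0)=0.\tag{2.8}$$
Both equations are tested against $\mathcal V$. They are therefore unaffected if a scalar multiple of the identity matrix, or a divergence-free matrix field, is added to the stress $R$ or $\Sigma$.

An *amplitude* is a pair $(\Gamma,\theta)$ such that, for some $t_0\in(0,T)$, we have $\Gamma\in\mathcal F_{t_0}$ and $\theta\in C_0^\infty(\mathbf R)$ vanishes on $(-\infty,t_0]$. For any separable Hilbert space $\mathcal H$, finite sums of processes $1_\Gamma\theta(t)\varphi$, $\varphi\in\mathcal H$, are dense among the adapted elements of $L_2(\Omega\times(0,T);\mathcal H)$. We call these sums *elementary*.

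LEMMA 2.5. *For every adapted $v\in L_2(\Omega\times(0,T);V)$ and $\varepsilon>0$ there is an approximate solution $(v_0,R_0)$ with $\mathbf E\int_0^T\|v_0-v\|_1^2\,dt<\varepsilon$.*

PROOF. We may assume that $v$ is elementary. For $L>0$ let $\tilde v$ solve the coercive linear equation
$$d\tilde v=\mathcal S[A\tilde v+F+\tilde f]\,dt+\mathcal S[B\tilde v+g]\cdot dW,\qquad\tilde f=-L(1-\Delta)(\tilde v-v),\qquad\tilde v(0)=u_0.$$
The Itô formula for $\|\tilde v-v\|_0^2$ gives $\mathbf E\int_0^T\|\tilde v-v\|_1^2\,dt\le C/L$ for large $L$. Fix a large $L$.

The fields $\mathcal S\operatorname{div}Z$, with $Z\in C_0^\infty$ symmetric, are dense in $V'$. Indeed, an element of $V$ that annihilates them has zero symmetric gradient, so it is harmonic and vanishes. Hence $\tilde f$ is approximated in $L_2(\Omega\times(0,T);V')$ by $\mathcal S\operatorname{div}\Sigma$, where $\Sigma$ is elementary with symmetric values in $C_0^\infty$. Next, the field
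$$\Sigma_0(t)=(1-t/t_1)_+\,\frac{u_0\otimes u_0}{1+t^{1/4}|u_0|}$$
is continuous in $L_1$, and $\int_0^T|\Sigma_0|_2^2\,dt\le2\sqrt{t_1}\,|u_0|_2^2$.

Let $v_0$ solve (2.5) with datum $u_0$, $f_1=F+\operatorname{div}(\Sigma-\Sigma_0)$, $f_2=0$ and $g_1=g$. By Lemma 2.4, $v_0\in\mathcal E$, and suitable choices of $\Sigma$ and $t_1$ make $v_0$ as close to $\tilde v$ as we wish. Put $R_0=v_0\otimes v_0+\Sigma-\Sigma_0$. □

2.2.2. *Tubes.* Fix a radial function $\Phi\in C_0^\infty(\mathbf R^{d-1})$, supported in the unit ball, with $\int(\Delta\Phi)^2=1$. Put
$$\Phi_r=r^{2-(d-1)/2}\Phi(\cdot/r),\qquad\mu_r=(\Delta\Phi_r)^2=r^{1-d}\mu_1(\cdot/r).$$
A *tube* is a matrix field that has the form
$$M=\psi(x_1)^2\mu_l(x')\,e_1\otimes e_1,\qquad\psi\in C_0^\infty(\mathbf R),\quad\int\psi^2=1,\quad0<l\le1,$$
in some Cartesian coordinates $x=(x_1,x')$. Thus $\int\operatorname{tr}M=1$. The *defect* of $M$ is
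$$\operatorname{def}M=l\int\big(|(\psi^2)'|+|(\psi^2)''|\big)\,dx_1 .$$
We write $\mathcal T_r=\{x_1\in\operatorname{supp}\psi,\ |x'|\le r\}$.

LEMMA 2.6. *Let $P\in\mathcal R$ be nonnegative definite and $\varepsilon>0$. There are finitely many amplitudes $(\Gamma_m,\theta_m)$ and tubes $M_m$ with $\operatorname{def}M_m\le\varepsilon$ such that*
$$\Big|\Big|\Big|P-\sum_m1_{\Gamma_m}\theta_m^2M_m\Big|\Big|\Big|_1\le\varepsilon .$$

PROOF. We approximate in $C([0,T];L_2(\Omega;L_1))$, whose norm dominates $|||\cdot|||_1$ up to a constant. Take a fine smooth partition of unity $\sum\vartheta_i^2=1$ on $[0,T]$. Let $t_i$ be the left endpoint of $\operatorname{supp}\vartheta_i$, and put $P(t)=0$ for $t\le0$. By uniform continuity, $\sum\vartheta_i^2P(t_i)$ is close to $P$. Approximate each $P(t_i)$ by an $\mathcal F_{t_i}$-measurable simple function with nonnegative definite values.

It remains to approximate a deterministic nonnegative definite $L_1$ field by positive combinations of tubes of small defect. Using simple functions, diagonalization, and boxes aligned with the eigenvectors, we reduce to a field $\psi(x_1)^2\eta(x')e_1\otimes e_1$ with $0\le\eta\in C_0^\infty$. With $\psi$ fixed, replace $\eta$ by $\eta*\mu_l$ for small $l$, and then replace the convolution by a Riemann sum. □

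LEMMA 2.7. *Let $M$ be a tube. For $0<r<l$ there are a field $U_r\in\mathcal V$ supported in $\mathcal T_r$ and symmetric matrix fields $Z_r,D_r,E_r\in C_0^\infty$ such that*
$$U_r=\operatorname{div}Z_r,\qquad\operatorname{div}D_r=0,\qquad|E_r|_1\le C_0\operatorname{def}M,$$
*where $C_0$ depends only on $d$ and $\Phi$. As $r\to0$,*
$$\|U_r\|_0\to1,\quad\|U_r\|_1=O(r^{-1}),\quad|Z_r|_1=O(r^{(d+1)/2}),\quad|U_r\otimes U_r+D_r-M-E_r|_1\to0 .$$

PROOF. Let $i,j\ge2$. Define
$$U_r=(\psi\Delta\Phi_r,\,-\psi'\nabla\Phi_r),\qquad Z_r^{11}=0,\quad Z_r^{1i}=\psi\,\partial_i\Phi_r,\quad Z_r^{ij}=-2\psi'\Phi_r\delta^{ij}.$$
Differentiation gives $\operatorname{div}U_r=0$ and $\operatorname{div}Z_r=U_r$. The first three asymptotic statements follow by scaling, as does
$$|U_r\otimes U_r-\psi^2\mu_r\,e_1\otimes e_1|_1=O(r).$$

Since $\mu_1$ is radial, $x'\mu_1=\nabla\Psi$ for some $\Psi\in C_0^\infty$. Integrating $\partial_s\mu_s=-s^{-1}\operatorname{div}(x'\mu_s)$, we get
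$$\mu_r-\mu_l=\Delta Q,\qquad Q=\int_r^ls^{2-d}\Psi(\cdot/s)\,ds,\qquad|Q|_1+|\nabla Q|_1\le Cl .$$
Put
$$E_r^{11}=0,\qquad E_r^{1i}=(\psi^2)'\partial_iQ,\qquad E_r^{ij}=-(\psi^2)''Q\,\delta^{ij}.$$
Then $\operatorname{div}E_r=(\psi^2)'\Delta Q\,e_1$. Hence $D_r=E_r-\psi^2(\mu_r-\mu_l)e_1\otimes e_1$ is divergence-free, and the remaining assertions follow. □

2.2.3. *A single pulse.* Fix a tube $M$ and $p\in[1,p_d)$. By the definition of $p_d$, we can choose $\beta$ with $(1/p-1/2)^{-1}<\beta<d+1$. Put $\tau=r^\beta$. Then, as $r\to0$,
$$\tau^{1/2}r^{-1}\le\tau^{1/p-1/2}r^{-1}\to0,\qquad\tau^{-1/2}r^{(d+1)/2}\to0.\tag{2.9}$$
Fix $\kappa\in C_0^\infty(0,1)$ with $\int\kappa^2=1$, and write $\kappa_\tau=\tau^{-1/2}\kappa(\cdot/\tau)$.

LEMMA 2.8. *For small $r$ and every $s\in[0,T]$ there is a perturbation $(y^s,\Sigma^s)$ on $[0,T+1]$, vanishing for $t\le s$, with the following properties. If $z^s(t)=y^s(t)-\kappa_\tau(t-s)U_r$, then, as $r\to0$ and uniformly in $s$,*
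$$\|z^s\|_{\mathcal E([s,s+2\tau])}=O(r^{-1}),\qquad\|z^s\|_{\mathcal E([s+2\tau,T+1])}\to0.\tag{2.10}$$
*Moreover,*
$$\big\||\Sigma^s(t)|_1\big\|_{L_2(\Omega)}\le k_r(t-s),\tag{2.11}$$
*where $k_r$ is continuous, has compact support, and $\int k_r\to0$.*

PROOF. We omit the index $s$ and put $w=\kappa_\tau(t-s)U_r$. All bounds below are uniform in $s$.

*Step 1: the pulse.* On $I=[s,s+\tau]$ let $\Sigma=\kappa_\tau'(t-s)Z_r$. By (2.9), $\int_I|\Sigma|_1\,dt\to0$. Equation (2.8) for $y=w+z$ becomes
$$dz=\mathcal SA(w+z)\,dt+\mathcal SB(w+z)\cdot dW,\qquad z(s)=0.\tag{2.12}$$
Lemma 2.4 gives $\|z\|_{\mathcal E(I)}\le C/r$. Hence
$$\Big\|\int_I(\|w\|_1+\|z\|_1)\,dt+\Big(\int_I\|z\|_0^2\,dt\Big)^{1/2}\Big\|_{L_4(\Omega)}\le C\tau^{1/2}r^{-1}\to0.\tag{2.13}$$
Fix $q\in(1,2)$ with $L_q\subset H^{-1}$. Since the volume of $\mathcal T_r$ tends to zero,
$$\int_I|w|_q^2\,dt=|U_r|_q^2\to0.\tag{2.14}$$

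The remainder $\xi=z(s+\tau)$ need not be small. Take $\chi\in C_0^\infty$ equal to one near $\mathcal T_1$, and put $\bar\chi=1-\chi$. With the operators of Lemma A.1,
$$\xi=\mathcal S\operatorname{div}\mathcal Q\xi+\mathcal O\xi .$$
We show that $\mathcal Q\xi$ is small in $L_1$ and that $\mathcal O\xi$ is small in $L_2$.

*Step 2: the stress $\mathcal Q\xi$.* By (2.12),
$$\xi=\mathcal S\Big[\int_IAy\,dt+\int_IBz\cdot dW\Big]+\mathcal S[\partial_iX^i-X^0],$$
where $X^i=\int_Iw\,\sigma^i\cdot dW$ and $X^0=\int_Iw\operatorname{div}\sigma\cdot dW$. The first bracket tends to zero in $L_4(\Omega;H^{-1})$, by (2.2), (2.13) and Burkholder's inequality. The fields $X^0,\dots,X^d$ are supported in $\mathcal T_r$ and bounded in $L_4(\Omega;L_2)$. They therefore tend to zero in $L_4(\Omega;L_q)$. By (A.4),
$$\|\mathcal Q\xi\|_{L_4(\Omega;L_1)}\to0.\tag{2.15}$$

*Step 3: the field $\mathcal O\xi$.* Put $z^o=\mathcal Oz$, so that $dz^o=\mathcal OAy\,dt+\mathcal OBy\cdot dW$. In this step $O(\cdot)$ denotes a bound in $L_2$.

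By (2.2), (A.1) and (A.2),
$$\bar\chi Bz=B(\bar\chi z)+O(\|z\|_0)=Bz^o+O(\|z\|_0),\qquad\bar\chi A^iz=A^iz^o+O(\|z\|_0).$$
The field $Bw$ is supported in $\mathcal T_1$, and $\|Bw\|_{-2}\le C|w|_q$. So (A.3) gives
$$\mathcal OBw=O(|w|_q),\qquad\bar\chi A^iw=c^i\cdot\bar\chi\,\mathcal GBw=O(|w|_q).$$
Using (A.2) again, we obtain
$$\mathcal OBy=\mathcal SBz^o+O(\|z\|_0+|w|_q),$$
$$\begin{aligned}\mathcal OAy&=\mathcal S\,\partial_i(\bar\chi A^iy)+O(\|y\|_1)\\&=\mathcal SAz^o+\mathcal S\operatorname{div}O(\|z\|_0+|w|_q)+O(\|w\|_1+\|z\|_1).\end{aligned}$$
Thus $z^o$ solves (2.5) with zero datum and with
$$\|f_1\|_{-1}+\|g_1\|_0\le C(\|z\|_0+|w|_q),\qquad\|f_2\|_0\le C(\|w\|_1+\|z\|_1).$$
Lemma 2.4, (2.13) and (2.14) now yield
$$\|\mathcal O\xi\|_{L_4(\Omega;H)}\to0.\tag{2.16}$$

*Step 4: removal of the remainder.* Put $s'=s+\tau$ and let $0<\lambda\le\tau$. For $t\ge s'$ define
$$\Sigma(t)=-\kappa_\lambda(t-s')^2\,\mathcal Q\xi,$$
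and let $y=z$ solve the equation in (2.8) with $y(s')=\xi$. The force is $f_2=-\kappa_\lambda(t-s')^2(\xi-\mathcal O\xi)$. By Lemma 2.4,
$$\|y\|_{\mathcal E([s',T+1])}\le C\|\xi\|_{L_4(\Omega;H)},\tag{2.17}$$
with $C$ independent of $\lambda$. Together with Step 1, this proves the first part of (2.10).

This construction is linear in $\xi$, and (2.17) holds for any $\mathcal F_{s'}$-measurable $\xi$. Suppose for a moment that $\xi\in L_4(\Omega;V)$, and put
$$\tilde y(t)=\xi-(\xi-\mathcal O\xi)\int_0^{t-s'}\kappa_\lambda^2 .$$
Then $y-\tilde y$ solves (2.5) with zero datum, $f_1=A\tilde y$, $f_2=0$ and $g_1=B\tilde y$. Its norm on $[s',s'+\lambda]$ is at most $C\sqrt\lambda\,\|\xi\|_{L_4(\Omega;V)}$. For general $\xi$, let $\Pi_L$ be the Fourier cutoff at frequency $L\ge1$. Applying the last bound to $\Pi_L\xi$ and (2.17) to the rest, we find
$$\|y(s'+\lambda)-\mathcal O\xi\|_{L_4(\Omega;H)}\le C\|\xi-\Pi_L\xi\|_{L_4(\Omega;H)}+CL\sqrt\lambda\,\|\xi\|_{L_4(\Omega;H)}.$$

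For fixed $r$, the solution of (2.12), extended by zero before $s$ and continued to $T+1$, depends continuously on $s$ in $\mathcal E([0,T+1])$, by Lemma 2.4. Hence the remainders $\xi=\xi^s$, $s\in[0,T]$, form a compact subset of $L_4(\Omega;H)$. We can therefore choose $L$, and then $\lambda=\lambda(r)$, so that the right side above is at most $r$ for all $s$.

After time $s'+\lambda$ there is no force. So (2.16) and Lemma 2.4 give the second part of (2.10). Finally, (2.11) holds with
$$k_r=|\kappa_\tau'|\,|Z_r|_1+\kappa_\lambda(\cdot-\tau)^2\sup_s\|\mathcal Q\xi^s\|_{L_4(\Omega;L_1)},$$
and $\int k_r\to0$ by Step 1 and (2.15). □

2.2.4. *Random timing of the pulses.* Fix $t_0\in(0,T)$ and an integer $J\ge1$. For $K>0$ define the $\mathcal F_{t_0}$-measurable index
$$\iota=\lfloor KW^1(t_0)\rfloor\bmod J.$$
For random elements $X_0,\dots,X_{J-1}$ write $\bar X=J^{-1}\sum_jX_j$.

LEMMA 2.9. *Let $K\to\infty$.*

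(i) *If $X_j\in L_1(\Omega)$, then $\mathbf EX_\iota\to\mathbf E\bar X$. The convergence is uniform when the $X_j$ range over a compact set.*

(ii) *If $X_j\in L_2(\Omega,\mathcal F_T;\mathcal H)$ for a separable Hilbert space $\mathcal H$, then $[X_\iota-\bar X]_\rho\to0$.*

PROOF. Put $\eta=W^1(t_0)$. Then $1_{\{\iota=j\}}-1/J=\pi_j(K\eta)$, where $\pi_j$ is periodic, has mean zero, and $|\pi_j|\le1$. Since $\eta$ has a density, $\pi_j(K\eta)\to0$ weakly-$*$ in $L_\infty(\Omega)$. This proves (i).

For (ii) we must show that $[\pi_j(K\eta)X]_\rho\to0$ for each square integrable $X$. By linearity and density we may take $X=\phi(\eta)X'$, where $X'$ is a function of the Wiener integrals orthogonal to $\eta$. Fix $n$. The variable $\pi_j(K\eta)\phi(\eta)$ tends to zero weakly in $L_2(\Omega)$. Its projection on the polynomials in $\eta$ of degree at most $n$ therefore tends to zero in norm. The complementary part, multiplied by $X'$, is orthogonal to all chaoses of order at most $n$. Thus
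$$\limsup_{K\to\infty}\,[\pi_j(K\eta)X]_\rho^2\le\sup_{m>n}\rho_m\,\mathbf E|X|^2 .$$
Now let $n\to\infty$. □

Let $X_j$ be real processes with $\int_0^TX_j\,dt\in L_2(\Omega)$, whose values form relatively compact subsets of $L_1(\Omega)$. Applying (i) to $X_j(t)$ and to $(\int_0^TX_j\,dt)^2$ gives
$$\limsup_{K\to\infty}\mathfrak m(X_\iota)\le\sup_{t\le T}|\mathbf E\bar X(t)|+\max_j\Big\|\int_0^TX_j\,dt\Big\|_{L_2(\Omega)}.\tag{2.18}$$
The processes used below are continuous in $L_1(\Omega)$ apart from finitely many jumps, so (2.18) applies to them.

PROPOSITION 2.10. *Let $(\Gamma,\theta)$ be an amplitude, $M$ a tube, $\mathcal U\subset\mathcal E$ a finite set, $1\le p<p_d$ and $\varepsilon>0$. There are a perturbation $(y,\Sigma)$ and a deterministic symmetric field $E$ with $|E|_1\le C_0\operatorname{def}M$ such that*
$$\|y\|_{*,p}+\mathfrak m\big(\|y\|_0^2-1_\Gamma\theta^2\big)+\sum_{u\in\mathcal U}|||u\otimes y|||_1\le\varepsilon,\tag{2.19}$$
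$$\big|\big|\big|\,y\otimes y+\Sigma-1_\Gamma\theta^2M-\|y\|_0^2E\,\big|\big|\big|_1\le\varepsilon.\tag{2.20}$$

PROOF. The construction depends on four parameters $N,r,J,K$, with $2\tau<1/N$. Call a nonnegative quantity *negligible* if its iterated upper limit is zero when first $K\to\infty$, then $J\to\infty$, then $r\to0$, and finally $N\to\infty$. It suffices to show that the left sides of (2.19) and (2.20) are negligible, with $E=E_r$. Constants $C_N$ may depend on $N$, but not on $r,J,K$. Constants $C$ depend on none of the four.

*Step 1: construction.* For $0\le j<J$ let $\Lambda_j=N^{-1}(\mathbf Z+j/J)\cap[0,T]$, and put
$$\theta_j(t)=N^{-1/2}\sum_{s\in\Lambda_j}\theta(s)\kappa_\tau(t-s),\qquad G_j(t)=\int_0^t(\theta_j^2-\theta^2).$$
The summands have disjoint supports, so comparison with a Riemann sum gives $|G_j|\le C/N$ on $[0,T]$.

Let $y_j^0$ solve (2.8) with stress $-G_j'M$, and put $\varphi_M=\mathcal S\operatorname{div}M\in V$. Then $y_j^0+G_j\varphi_M$ solves (2.5) with zero datum, $f_1=-G_jA\varphi_M$, $f_2=0$ and $g_1=-G_jB\varphi_M$. Hence $\|y_j^0\|_{\mathcal E}\le C/N$.

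With the pulses of Lemma 2.8, define the perturbations
$$y_j=y_j^0+N^{-1/2}\sum_{s\in\Lambda_j}\theta(s)y^s,\qquad\Sigma_j=\Sigma_j'-G_j'M+\theta_j^2D_r,$$
where $\Sigma_j'=N^{-1/2}\sum_{s\in\Lambda_j}\theta(s)\Sigma^s$. They vanish up to the time $t_0$ associated with the amplitude. Both $\Gamma$ and the index $\iota$ defined with this $t_0$ are $\mathcal F_{t_0}$-measurable. Therefore
$$y=1_\Gamma y_\iota,\qquad\Sigma=1_\Gamma\Sigma_\iota$$
is a perturbation.

*Step 2: bounds for fixed $j$ and averages over $j$.* Let $I_j=\bigcup_{s\in\Lambda_j}[s,s+2\tau]$. This set has measure at most $C_N\tau$. Write
$$y_j=\theta_jU_r+y_j'+y_j'',\qquad y_j'=N^{-1/2}\sum_{s\in\Lambda_j}\theta(s)\,1_{[s,s+2\tau]}\,z^s .$$
The first two terms vanish outside $I_j$. By (2.10), uniformly in $j$ and $J$,
$$\|y_j'\|_{\mathcal E}\le C_N/r,\qquad\|y_j''\|_{\mathcal E}\le C/N+o(1)\quad(r\to0).\tag{2.21}$$

The sets $\Lambda_j$ partition a grid of mesh $1/(NJ)$, so averages over $j$ are Riemann sums. For large $J$ and all $t\le T$ we thus have
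$$\frac1J\sum_j1_{I_j}(t)\le3N\tau,\qquad\Big|\frac1J\sum_j\theta_j(t)^2-\theta(t)^2\Big|\le C\tau,\qquad\frac1J\sum_j\sum_{s\in\Lambda_j}k_r(t-s)\le2N\!\int k_r.\tag{2.22}$$

*Step 3: energy and stress.* We apply (2.18), using (2.11), (2.21), (2.22) and the bound on $G_j(T)$. For large $J$, the upper limits as $K\to\infty$ satisfy
$$\mathfrak m\big(1_\Gamma(\theta_\iota^2-\theta^2)\big)\le C\tau+C/N,\qquad|||\Sigma_\iota'|||_1\le C_N\!\int k_r,$$
$$|||y_\iota'|||_2^2\le C_N\tau r^{-2},\qquad|||y_\iota''|||_2\le C/N+o(1).$$
All four quantities are negligible. Put $w=1_\Gamma\theta_\iota U_r$. Then $|||y-w|||_2$ is negligible, while $|||w|||_2^2$ is at most $\mathfrak m(\theta^2)$ plus a negligible quantity. Consequently
$$|||y\otimes y-w\otimes w|||_1\qquad\text{and}\qquad\mathfrak m\big(\big|\,\|y\|_0^2-1_\Gamma\theta_\iota^2\big|\big)\tag{2.23}$$
are negligible. This settles the second term in (2.19).

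By construction,
$$w\otimes w+\Sigma=1_\Gamma\big[\theta^2M+\theta_\iota^2(U_r\otimes U_r+D_r-M)+\Sigma_\iota'\big].$$
Lemma 2.7 and (2.23) now show that the left side of (2.20) is negligible.

For $u\in\mathcal U$ we have
$$|||u\otimes y|||_1\le|||u|||_2\,|||y-w|||_2+|||1_{\mathcal T_r}u|||_2\,|||w|||_2 .$$
Almost every trajectory of $u$ is compact in $L_2$, so $\sup_t\|1_{\mathcal T_r}u\|_0\to0$ a.s. By dominated convergence the same holds in $L_4(\Omega)$. The third term in (2.19) is therefore negligible.

*Step 4: the norm $\|y\|_{*,p}$.* Put $v_j=\theta_jU_r+y_j'$. It vanishes outside $I_j$, and $\mathbf E\int_0^T\|v_j\|_1^2\,dt\le C_Nr^{-2}$. By Hölder's inequality,
$$\Big(\mathbf E\int_0^T\|v_j\|_1^p\,dt\Big)^{1/p}\le C_N\tau^{1/p-1/2}r^{-1}.$$
By (2.9), (2.21) and Lemma 2.9(i), $\mathbf E\int_0^T\|y\|_1^p\,dt$ is negligible.

By Lemma 2.9(ii), $[y]_\rho\to[1_\Gamma\bar y]_\rho$ as $K\to\infty$. At each time only a small fraction of the $v_j$ are nonzero. So the Cauchy–Schwarz inequality and (2.22) give
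$$\mathbf E\int_0^T\|\bar v\|_1^2\,dt\le3N\tau\cdot\frac1J\sum_j\mathbf E\int_0^T\|v_j\|_1^2\,dt\le C_N\tau r^{-2}.$$
The difference $\bar y-\bar v$ is the average of the $y_j''$, and is controlled by (2.21). Hence $[y]_\rho$ is negligible. □

2.3. *Existence of global strong solutions.* We first combine the tubes into one step of an iteration.

PROPOSITION 2.11. *Let $(v,R)$ be an approximate solution, $1\le p<p_d$ and $\varepsilon>0$. There is an approximate solution $(v',R')$ with*
$$|||R'|||_1\le\varepsilon,\qquad\|v'-v\|_{*,p}\le\varepsilon,\qquad|||v'-v|||_2^2\le C_d|||R|||_1+\varepsilon,$$
*where $C_d$ depends only on $d$.*

PROOF. Let $\varepsilon'\in(0,1)$. The field $P=|R|I-R$ belongs to $\mathcal R$ and is nonnegative definite. Lemma 2.6, applied with $\varepsilon'$, gives an approximation
$$P^\sharp=\sum_{m=1}^n1_{\Gamma_m}\theta_m^2M_m .$$
For $m=1,\dots,n$ in turn, apply Proposition 2.10 to the $m$th term, with tolerance $\varepsilon'/n$ and $\mathcal U=\{v,y_1,\dots,y_{m-1}\}$. Denote the result by $(y_m,\Sigma_m)$, $E_m$. Put
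$$v'=v+\sum_my_m,\qquad R'=v'\otimes v'-v\otimes v+\sum_m\Sigma_m-P .$$
Since $-P$ differs from $R$ by a scalar matrix, (2.7) and (2.8) show that $(v',R')$ is an approximate solution. Clearly $\|v'-v\|_{*,p}\le\varepsilon'$.

We have $\sum_m1_{\Gamma_m}\theta_m^2=\int\operatorname{tr}P^\sharp\le\sqrt d\,|P^\sharp|_1$. So (2.19) gives
$$\mathfrak m\Big(\sum_m\|y_m\|_0^2\Big)\le C_d\big(|||R|||_1+\varepsilon'\big).\tag{2.24}$$
The norms of the products $v\otimes y_m$ and $y_k\otimes y_m$, $k<m$, add up to at most $\varepsilon'$. Hence $|||v'-v|||_2^2$ obeys a bound of the same form as (2.24). By (2.20),
$$\Big|\Big|\Big|R'-(P^\sharp-P)-\sum_m\|y_m\|_0^2E_m\Big|\Big|\Big|_1\le3\varepsilon'.$$
Since $|E_m|_1\le C_0\varepsilon'$, we conclude from (2.24) that $|||R'|||_1\le C\varepsilon'(1+|||R|||_1)$. It remains to take $\varepsilon'$ small. □

PROOF OF THEOREMS 2.1 AND 2.2. Let $v$ and $p$ be as in Theorem 2.2, and let $\varepsilon_0>0$. Take $(v_0,R_0)$ from Lemma 2.5, with tolerance $\varepsilon_0$. Choose exponents $p\le p(n)\uparrow p_d$. Apply Proposition 2.11 repeatedly, using at step $n\ge1$ the exponent $p(n)$ and the tolerance $4^{-n}\varepsilon_0$. We obtain approximate solutions $(v_n,R_n)$ with
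$$|||R_n|||_1\to0,\qquad\sum_n|||v_n-v_{n-1}|||_2<\infty,\qquad\sum_n\|v_n-v_{n-1}\|_{*,p(n)}\le\varepsilon_0 .$$

Let $u(t,\omega)$ be the limit of $v_n(t,\omega)$ in $H$ where it exists, and zero elsewhere. This process is adapted, and for each $t$ the limit exists a.s. The convergence also holds in $C([0,T];L_2(\Omega;H))$, in $L_4(\Omega;L_2(0,T;H))$, and in $L_{p'}(\Omega\times(0,T);V)$ for every $p'<p_d$. This proves (2.4).

Test (2.7) against $\varphi\in\mathcal V$. The quadratic terms converge by (2.6), and the stresses tend to zero. The terms $\langle Av_n,\varphi\rangle$ converge in $L_1(\Omega\times(0,T))$. By the second bound in (2.2), the integrands $(Bv_n,\varphi)$ converge in $L_2(\Omega\times(0,T);Y)$. Thus (2.3) holds.

Fatou's lemma gives $\|u-v_0\|_{*,p}\le C\varepsilon_0$. Hence $u\in\mathcal K_\rho$, and Theorem 2.2 follows by taking $\varepsilon_0$ small. The stated regularity of $\hat u_\alpha$ follows from (2.4) and (1.3). The propagator equations are verified in Theorem 3.1 below. □

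2.4. *The uniqueness threshold in two dimensions.* The uniqueness argument of [12] concerns solutions with bounded trajectories. We check that in two dimensions this property follows from (1.2).

PROOF OF THEOREM 2.3. If $\rho_n\to0$, then $\mathcal K_\rho$ is infinite by Theorem 2.2. Suppose that $\inf\rho_n>0$ and $u\in\mathcal K_\rho$. Then
$$k=\|u\|_1^2+\|F\|_{-1}^2+\|g\|_0^2$$
is integrable on $(0,T)$ a.s. Let $u_\epsilon=u*\eta_\epsilon$ be a standard spatial mollification. Since $\operatorname{div}u=0$,
$$\big[((u,\nabla)u)_\epsilon-(u_\epsilon,\nabla)u_\epsilon\big](x)=\int\partial_i\eta_\epsilon(y)\big(u^i(x-y)-u^i_\epsilon(x)\big)\big(u(x-y)-u_\epsilon(x)\big)\,dy .$$
By Ladyzhenskaya's inequality $|v|_4^2\le C|v|_2|\nabla v|_2$, the $L_2$ norm of this expression is at most
$$C\epsilon^{-1}\sup_{|y|\le\epsilon}|u(\cdot-y)-u_\epsilon|_2\,|\nabla u|_2\le C|\nabla u|_2^2 .$$
Also $((u_\epsilon,\nabla)u_\epsilon,u_\epsilon)=0$. The Itô formula for the continuous modification of $u_\epsilon$ therefore gives
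$$\|u_\epsilon(t)\|_0^2\le\|u_0\|_0^2+C\int_0^tk\,(1+\|u_\epsilon\|_0)\,ds+M_t,\qquad d\langle M\rangle\le Ck\|u_\epsilon\|_0^2\,dt .$$

Stop when $\int_0^tk$ reaches $n$. Up to that time, the inequalities of Burkholder and Young bound $\mathbf E\sup\|u_\epsilon\|_0^2$ independently of $\epsilon$. Letting $\epsilon\to0$ and then $n\to\infty$, we get $u\in L_\infty(0,T;H)$ a.s. Hence $(u,\nabla)u\in L_2(0,T;H^{-1})$ a.s., and $u$ has an $H$-continuous modification [9].

Now let $z=u-u'$ be the difference of two such solutions. As in [12], Proposition 2.11, (A1) and Ladyzhenskaya's inequality show that, for large $C$, the process
$$\exp\Big(-C\int_0^t(1+\|u\|_1^2)\,ds\Big)\|z(t)\|_0^2$$
is a nonnegative local supermartingale starting at zero. Thus $z=0$. □

**3. Global solutions of the propagator.** Put $B^k=B\cdot\ell_k$ and $g^k=g\cdot\ell_k$. When $\alpha_i^k\ge1$, let $\alpha(i,k)$ be the multi-index obtained by lowering this entry by one. The propagator of (2.1) is the system
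$$\begin{aligned}\partial_t\hat u_\alpha=\mathcal S\Big[&A\hat u_\alpha-\operatorname{div}\mathcal C_\alpha+1_{\{\alpha=0\}}F\\&+\sum_{i,k}\alpha_i^km_i(t)\big(B^k\hat u_{\alpha(i,k)}+1_{\{|\alpha|=1\}}g^k\big)\Big],\qquad\hat u_\alpha(0)=1_{\{\alpha=0\}}u_0,\end{aligned}\tag{3.1}$$
integrated in time and tested against $\mathcal V$. Here
$$\mathcal C_\alpha=\lim_{\lambda\uparrow1}\sum_{\beta,\gamma}\lambda^{|\beta|+|\gamma|}\,\frac{\mathbf E[\zeta_\alpha\zeta_\beta\zeta_\gamma]}{\beta!\,\gamma!}\,\hat u_\beta\otimes\hat u_\gamma.\tag{3.2}$$
This is system (3.6) of [12], written for (2.1). The mode of summation of the quadratic series is not specified there. Since multiplication by $\zeta_\alpha$ is unbounded for $\alpha\ne0$, one has to be chosen, and we use Abel summation. It gives the ordinary sum whenever the series converges absolutely.

THEOREM 3.1. *Let $u$ be a strong solution satisfying (2.4). For every $\alpha$ and $0<\lambda<1$, the series in (3.2) converges absolutely in $L_1((0,T)\times\mathbf R^d)$. The limit (3.2) exists in that space and equals $\mathbf E[\zeta_\alpha\,u\otimes u]$. The coefficients $\hat u_\alpha$ solve (3.1).*

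PROOF. Regard $u$ as a random element of $\mathcal H=L_2(0,T;H)$, and put
$$P_\lambda u=\sum_\beta\lambda^{|\beta|}\hat u_\beta\zeta_\beta/\beta!.$$
This is the Ornstein–Uhlenbeck semigroup at time $-\log\lambda$. By Mehler's formula it is a contraction on $L_4(\Omega;\mathcal H)$, and polynomials are dense in that space (see [14], Chapter 1). Hence $P_\lambda u\to u$ in $L_4(\Omega;\mathcal H)$, and
$$\mathbf E[\zeta_\alpha\,P_\lambda u\otimes P_\lambda u]\to\mathbf E[\zeta_\alpha\,u\otimes u]\qquad\text{in }L_1((0,T)\times\mathbf R^d).$$

Consider the matrix $\mathbf E[\zeta_\alpha\zeta_\beta\zeta_\gamma]/\sqrt{\beta!\,\gamma!}$, indexed by $(\beta,\gamma)$. By the three-term recurrence for Hermite polynomials, it has at most $C_\alpha$ nonzero entries in each row and column. These entries are bounded by $C_\alpha(1+|\beta|)^{|\alpha|/2}$. The factor $\lambda^{|\beta|}$ absorbs this growth. Thus the series for $\zeta_\alpha P_\lambda u$ converges in $L_2(\Omega;\mathcal H)$. By the Cauchy–Schwarz inequality, the series in (3.2) converges absolutely, and its sum is $\mathbf E[\zeta_\alpha\,P_\lambda u\otimes P_\lambda u]$. This proves the first two assertions.

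Now multiply (2.3) by $\zeta_\alpha$ and take expectations. Fubini's theorem applies to the drift, because (2.4) holds with some $p>1$ and $\zeta_\alpha$ has moments of all orders. For the stochastic integral we use the representation ([12], (3.1))
$$\zeta_\alpha=\mathbf E\zeta_\alpha+\sum_{i,k}\alpha_i^k\int_0^Tm_i(s)\,\mathbf E[\zeta_{\alpha(i,k)}\mid\mathcal F_s]\,dW^k(s).$$
The integrand $(Bu+g,\varphi)$ is adapted and square integrable. The Itô isometry therefore gives
$$\mathbf E\Big[\zeta_\alpha\int_0^t(Bu+g,\varphi)\cdot dW\Big]=\sum_{i,k}\alpha_i^k\int_0^tm_i(s)\big(B^k\hat u_{\alpha(i,k)}+1_{\{|\alpha|=1\}}g^k,\varphi\big)\,ds,$$
and (3.1) follows. □

In particular, for the solutions of Theorem 2.1 the first two moments are given at all times $t\le T$ by
$$\mathbf Eu(t)=\hat u_0(t),\qquad\mathbf E[u(t)\otimes u(t)]=\sum_\alpha\frac{\hat u_\alpha(t)\otimes\hat u_\alpha(t)}{\alpha!}.$$
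By Theorem 2.2, however, the propagator and the bound (1.3) with $\rho_n\to0$ do not determine even the mean velocity.

## APPENDIX

Here we construct the two operators used in Lemma 2.8. Let $\mathcal T\subset\mathbf R^d$ be compact. Let $\chi\in C_0^\infty$ be equal to one near $\mathcal T$, and put $\bar\chi=1-\chi$. For a vector field $X$ define
$$v=(1-\Delta)^{-1}\mathcal SX,\qquad Dv=\nabla v+(\nabla v)^{\mathsf T},$$
$$\mathcal QX=-\chi Dv,\qquad\mathcal OX=\mathcal SX-\mathcal S\operatorname{div}\mathcal QX .$$
Then $\mathcal Q\mathcal S=\mathcal Q$ and $\mathcal O\mathcal S=\mathcal S\mathcal O=\mathcal O$. The operator $\mathcal O$ is bounded on every $H^s$.

LEMMA A.1. *The following estimates hold. For $k=0,1$,*
$$\|\mathcal S(\bar\chi X)-\bar\chi\mathcal SX\|_k=\|\mathcal G(\bar\chi X)-\bar\chi\mathcal GX\|_k\le C\|X\|_{k-1}.\tag{A.1}$$
*For $X\in H^{-1}$ and $z\in H$,*
$$\|\mathcal OX-\mathcal S(\bar\chi X)\|_0\le C\|X\|_{-1},\qquad\|\mathcal Oz-\bar\chi z\|_1\le C\|z\|_0.\tag{A.2}$$
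*If $X\in L_2$ is supported in $\mathcal T$, then*
$$\|\mathcal OX\|_0+\|\bar\chi\mathcal GX\|_0\le C\|X\|_{-2}.\tag{A.3}$$
*For $1<q\le2$,*
$$|\mathcal QX|_1\le C\|X\|_{-1},\qquad|\mathcal QX|_1+|\mathcal Q\partial_iX|_1\le C|X|_q.\tag{A.4}$$
*Estimates (A.1)–(A.3) also hold for fields with $Y$-valued components.*

PROOF. A smooth frequency cutoff splits $\mathcal S$ into two parts. One has a bounded, compactly supported symbol, and maps each $H^s$ into every $H^{s'}$. The other is a pseudodifferential operator of order zero.

We use three standard facts ([16], Chapter VI). An operator of order $m$ maps $H^s$ into $H^{s-m}$. Its commutator with $\chi$ has order $m-1$. If it is multiplied on the left by $\bar\chi$, and on the right by a smooth cutoff supported in the interior of $\{\chi=1\}$, the result has order $-\infty$. These facts give (A.1) and the bound on $\bar\chi\mathcal GX$ in (A.3).

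Since $\operatorname{div}v=0$, we have $\mathcal SX=v-\operatorname{div}Dv$. Therefore
$$\mathcal OX=v-\mathcal S\operatorname{div}(\bar\chi Dv)=\mathcal S(\bar\chi\mathcal SX)+\mathcal S(\chi v+Dv\,\nabla\chi).$$
The first expression and the third fact give the bound on $\mathcal OX$ in (A.3). The second expression shows that $\|\mathcal OX-\mathcal S(\bar\chi\mathcal SX)\|_k\le C\|X\|_{k-1}$. With (A.1), this yields (A.2).

The map $X\mapsto Dv$ is bounded from $H^{-1}$ to $L_2$. By the Mikhlin multiplier theorem, $X\mapsto Dv$ and $X\mapsto\partial_iDv$ are bounded on $L_q$. Since $\chi$ has compact support, (A.4) follows from Hölder's inequality. The $Y$-valued statements follow by summing squares over an orthonormal basis. □
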